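\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\R}{{\mathbb R}}
\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\ob}[1]{\overline{#1}}
\newcommand{\fr}{\operatorname{fr}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Sin}{\Sigma_{\mathrm{in}}}
\newcommand{\Sout}{\Sigma_{\mathrm{out}}}

\begin{document}

\title[Uniqueness of Non-compact Heegaard Splittings]{A Short Proof of Taylor's Uniqueness Theorem for Non-compact Heegaard Splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Delete one or more boundary components from a compact, connected, orientable 3-manifold whose boundary contains no spheres. Taylor proved that a Heegaard splitting of the resulting manifold is determined, up to proper ambient isotopy, by the way it partitions the remaining boundary. This paper gives a short proof. We show that the splitting is an amalgamation of a splitting of a compact core with infinitely many stabilized splittings of $\text{(closed surface)}\times I$, and we compare two such amalgamations piece by piece. Only classical theorems about compact 3-manifolds are quoted. Neither relative Heegaard splittings nor the Frohman-Meeks uniqueness theorem is needed.
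\end{abstract}

\maketitle

\section{Introduction}

A compact 3-manifold can carry many Heegaard splittings, and the Reidemeister-Singer theorem identifies two of them only after trivial handles have been added. Deleting the boundary improves matters. As long as no boundary component is a sphere, each splitting of the interior already contains all the trivial handles it could need, and there is just one splitting up to proper ambient isotopy. This is a theorem of Taylor \cite{Ta07}, who built on work of Frohman and Meeks \cite{FrMe97} in $\R^3$. Our purpose is to deduce it quickly from classical facts about compact 3-manifolds. We begin with the terms needed to state it.

\begin{definition}
Take countably many 3-balls together with $P\times I$, where $P$ is a closed, possibly empty or disconnected, surface with no sphere components. Attach a locally finite family of 1-handles to $P\times\{1\}$ and to the boundaries of the balls. A connected orientable 3-manifold $H$ built in this way is a \defn{compressionbody}. We write $\partial_-H=P\times\{0\}$ and $\partial_+H=\partial H-\partial_-H$.
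\end{definition}

\begin{definition}
A \defn{Heegaard splitting} $M=U\cup_SV$ consists of a properly embedded surface $S$ which cuts $M$ into compressionbodies $U$ and $V$ with $\partial_+U=S=\partial_+V$. Two splittings $U\cup_SV$ and $U'\cup_{S'}V'$ have the \defn{same partition} of $\partial M$ if their sides can be named so that $\partial_-U=\partial_-U'$.
\end{definition}

\begin{definition}
A \defn{reducing ball} is a 3-ball which meets $S$ in an unknotted once-punctured torus. The splitting is \defn{end-stabilized} if, whenever $Z\subset M$ is compact, each non-compact component of $\cl(M-Z)$ contains a reducing ball.
\end{definition}

\subsection{Main Results}
Let $\ob{M}$ be a compact, connected, orientable 3-manifold with no sphere in its boundary. Throughout, $M$ is the result of deleting boundary components $F_1,\dots,F_m$ from $\ob{M}$, where $m\geq1$. Thus $M$ is the union of a compact manifold $C\supset\partial M$ and disjoint products $E_j=F_j\times[0,\infty)$, with $C\cap E_j=F_j\times\{0\}$. We do not assume that $\ob{M}$ is irreducible or that its boundary is incompressible.

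Compress a Heegaard surface into both of its sides at once, and call a closed component of the result a \emph{wall}. Suitable families of walls cut $M$ into compact \emph{chambers}, each of which inherits an ordinary Heegaard splitting. Here are informal versions of our two tools.

\begin{thmA}
Two Heegaard splittings of $M$ which have the same chambers, and which induce isotopic splittings of every chamber, are properly ambient isotopic.
\end{thmA}

\begin{thmB}
Every Heegaard splitting of $M$ has walls parallel to $F_j\times\{0\}$ arbitrarily far out in each $E_j$.
\end{thmB}

From these we obtain Taylor's theorem.

\begin{thmC}[Taylor \cite{Ta07}]
Heegaard splittings of $M$ with the same partition of $\partial M$ are properly ambient isotopic. Every Heegaard splitting of $M$ is end-stabilized and has infinite genus.
\end{thmC}

When all of $\partial\ob{M}$ is deleted the condition on partitions is empty, so the splitting is unique.

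\subsection{Outline}
Section \ref{walls} defines walls and chambers and proves Theorem A in a precise form (Theorem \ref{matching}). Section \ref{incompressible} does the same for Theorem B (Theorem \ref{far walls}). Section \ref{uniqueness} shows that a splitting of $M$ is unchanged by adding finitely many trivial handles to each chamber, and deduces Theorem C.

\subsection{History}
Frohman and Meeks \cite{FrMe97} introduced these splittings and showed that $\R^3$ has only one of infinite genus. To our knowledge, Taylor's is the only earlier proof of Theorem C. It has two halves. The first uses slide-moves, balanced exhausting sequences and relative Heegaard splittings to find an exhausting sequence with incompressible frontiers which is adapted to the splitting. Together with a theorem of Scharlemann and Thompson \cite{ScTh93}, this shows that the splitting is end-stabilized. The second half extends and corrects the Frohman-Meeks theorem that end-stabilized splittings are unique. Both halves contain results about more general manifolds, and Taylor also treats spherical ends. We neither use nor reprove those further results.

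Several of our ideas are borrowed. The plan of finding incompressible surfaces by a Casson-Gordon argument and applying \cite{ScTh93} between them is Taylor's, as is the observation that the splitting is then an amalgamation in the sense of Schultens \cite{Sch93}. The picture of a surface with two kinds of spots and tubes, and the compression step in Theorem \ref{far walls}, come from Casson and Gordon \cite{CaGo87} as presented by Scharlemann \cite[Theorem 3.11]{Sc02}. Lemma \ref{retubing} is a local form of Lackenby's proof that amalgamation is well defined \cite[Proposition 3.1]{La08}. The submanifold in Lemma \ref{walls exist} is due to Frohman and Meeks, and Lemma \ref{absorption} is a version of their ``stealing handles from infinity''.

The saving comes from three changes. First, we compress one connected surface at a time and keep track of it by its homology class. Second, a condition on loops, labelled $(*)$ below, replaces the cut-and-paste arguments which control where the compressions occur. Third, we choose walls which face alternately inward and outward. These cut any two splittings into ordinary splittings of the same compact pieces, so the splittings can be compared directly. No infinite composition of isotopies is required.

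\subsection{Definitions}\label{definitions}
\subsubsection*{Notation}
Everything is piecewise linear. We write $\cl$, $\fr$ and $\eta$ for closure, frontier and closed regular neighborhood. We write $S\simeq S'$ if a proper ambient isotopy of $M$ takes $S$ to $S'$. Isotopies whose supports are compact, disjoint and locally finite can be run simultaneously, and the result is proper.

\subsubsection*{Compressionbodies}
Every compact subset of a compressionbody $H$ has a compact neighborhood whose frontier consists of finitely many disjoint discs with boundary in $\partial_+H$. To get one, take $P\times I$, enough balls and 1-handles, and stubs of the remaining 1-handles attached to these. Cutting $H$ along finitely many disjoint discs with boundary in $\partial_+H$ yields compressionbodies. This is standard for compact $H$ \cite[Appendix B]{Bo83}, and the general case follows by enclosing the discs in a neighborhood as above. Conversely, gluing compressionbodies along discs in $\partial_+$ amounts to attaching 1-handles.

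To \defn{stabilize} a Heegaard surface at a point is to add a small unknotted handle near that point. Up to isotopy in a small ball, it does not matter on which side of the surface the handle lies. Stabilization at all points of a closed discrete set is therefore well defined up to proper ambient isotopy.

\subsubsection*{Compact 3-Manifolds}
Let $X$ be a compact, connected, orientable 3-manifold with no sphere in its boundary, and let $\partial_0X$ be a non-empty union of boundary components. A \defn{splitting of $(X,\partial_0X)$} is a Heegaard splitting in which one compressionbody $H$ has $\partial_-H=\partial_0X$. A \defn{spine} of the splitting is a finite graph $G\subset X$ such that $\eta(G\cup\partial_0X)$ is isotopic to $H$. We require $G$ to meet $\partial X$ only in valence one vertices on $\partial_0X$, called its \defn{feet}. Apart from the loop theorem, we quote the following five results.

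\begin{theorem}[{see \cite[Section 2.4]{Sc02}}]\label{slides}
Any two spines of a splitting of $(X,\partial_0X)$ are related by finitely many of the following moves: an isotopy keeping the feet on $\partial_0X$; a slide of the end of an edge along a path in the union of $\partial_0X$ and the other edges; the insertion or removal of a valence two vertex or of an edge with a free end.
\end{theorem}

\begin{theorem}[{Haken, Casson-Gordon \cite[Lemma 1.1]{CaGo87}}]\label{Haken}
If $X$ is irreducible and $D$ is a compressing disc for $\partial_0X$, then every splitting of $(X,\partial_0X)$ has a spine disjoint from $D$.
\end{theorem}

The statement in \cite{CaGo87} is that, after an isotopy, $D$ meets $H$ in a spanning annulus which misses a complete system of meridian discs. The annulus is then vertical in the product $\partial_0X\times I$ cut off by those discs, so the spine dual to the discs can be chosen to miss it.

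\begin{theorem}[{Reidemeister-Singer; see \cite[Section 7]{Sc02}}]\label{RS}
Any two splittings of $(X,\partial_0X)$ become isotopic when each is stabilized a suitable finite number of times.
\end{theorem}

In the last two results, $F$ is a closed, connected, orientable surface of genus $g\geq1$. Recall that $F\times I$ is irreducible.

\begin{theorem}[Scharlemann-Thompson \cite{ScTh93}]\label{ST}
A splitting of $(F\times I,F\times\partial I)$ of genus greater than $2g$ is a stabilization of another splitting.
\end{theorem}

\begin{theorem}[{Waldhausen \cite[Section 3]{Wa68}}]\label{product}
A closed, connected, incompressible surface of positive genus in the interior of $F\times I$ is parallel to each boundary component.
\end{theorem}

\section{Walls and Chambers}\label{walls}

Fix a Heegaard splitting $M=U\cup_SV$. Each definition and statement in this section has a twin in which $U$ and $V$ are exchanged.

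\subsection{Inherited Splittings}

\begin{definition}
A \defn{wall} is a closed connected surface $\Sigma$ formed from a compact subsurface $R\subset S$ by capping off $\partial R$ with disjoint discs, each properly embedded in $U$ or in $V$. These discs are the \defn{$U$-spots} and \defn{$V$-spots} of $\Sigma$. Along $R$, one side of $\Sigma$ lies in $U$ and the other lies in $V$. We call these the \defn{$U$-side} and the \defn{$V$-side} of $\Sigma$.
\end{definition}

Thus the $U$-side of $\Sigma$ lies in $U$ except over the $V$-spots, and the $V$-side lies in $V$ except over the $U$-spots.

\begin{definition}
A \defn{$U$-chamber} is a compact connected 3-submanifold $X\subset M$ whose frontier is a union of disjoint walls, and which lies on the $U$-side of each of them. The submanifold $T=\cl(X-U)$ forms the \defn{tubes} of $X$.
\end{definition}

Let $X$ be a $U$-chamber and let $A=X\cap U$. The $U$-spots of $\fr X$ cut $A$ off from $U$, and the $V$-spots cut $T$ off from $V$. So $A$ and $T$ are unions of compact compressionbodies. Since $X$ is connected and each component of $T$ meets $A$ in a connected surface, $A$ is connected. The surface $S\cap X$ is $\partial_+A$ with the interiors of the $U$-spots removed, so it too is connected.

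Put $\partial_0X=\fr X\cup(T\cap\partial M)$. The tubes meet $\fr X$ exactly in the $V$-spots. They are therefore a regular neighborhood in $X$ of $G\cup(T\cap\partial M)$, for some graph $G$ having one foot in each $V$-spot. The closed complement of $\eta(G\cup\partial_0X)$ in $X$ is a slightly shrunken copy of $A$. Hence $G$ is a spine of a splitting of $(X,\partial_0X)$. This is the splitting which $X$ \defn{inherits} from $S$. It is determined up to isotopy by the tubes, and its Heegaard surface is a copy of $\partial_+A$.

\subsection{Retubing}
Let $G'$ be a spine of any splitting of $(X,\partial_0X)$, and suppose that $G'$ misses the $U$-spots of $\fr X$. Let $T'$ be a regular neighborhood in $X$ of $G'\cup(T\cap\partial M)$ which also misses them. To \defn{retube} $X$ along $G'$, assign $T'$ to $V$, assign $\cl(X-T')$ to $U$, and change nothing outside $X$.

The new $U$ and $V$ are unions of compressionbodies glued along discs, so they again form a Heegaard splitting of $M$. The components of $\fr X$ are still walls, with the same sides and the same $U$-spots, and $X$ is now a $U$-chamber with tubes $T'$.

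\begin{lemma}\label{retubing}
If $G'$ is a spine of the inherited splitting of $X$, then retubing along $G'$ changes $U\cup_SV$ by an ambient isotopy. The isotopy can be supported in any given neighborhood of $X$.
\end{lemma}

\begin{proof}
Theorem \ref{slides} gives a sequence of moves from $G$ to $G'$. During these moves the feet trace out finitely many paths in $\partial_0X$, so each $U$-spot contains a small disc which they never touch. There is a homeomorphism of $X$, supported near the $U$-spots and hence fixed on $G\cup G'$, which expands the small discs onto the $U$-spots. Apply it to the whole sequence. We obtain moves from $G$ to $G'$ which never touch a $U$-spot.

Let $V_0=\cl(V-X)$, so that $V=V_0\cup T$. Away from the $U$-spots, $\fr X$ is part of $\partial V_0$. So whenever a foot travels along $\fr X$, the corresponding tube travels along $\partial V_0$. Each move is thus an isotopy or a slide of the handles which make up the tubes, or the birth or death of a cancelling pair of a 0-handle and a 1-handle. It changes $V_0\cup T$ by an ambient isotopy supported near the track of the move. By the uniqueness of regular neighborhoods, we can finish at $V_0\cup T'$.
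\end{proof}

\subsection{The Proof of Theorem A}

\begin{definition}
A \defn{wall system} is a locally finite family of disjoint walls which cuts $M$ into chambers.
\end{definition}

Each wall of a wall system has a $U$-chamber on one side and a $V$-chamber on the other, so chambers of the same kind are disjoint. The tubes determine the splitting of $M$, because $V$ is the union of the tubes of the $U$-chambers and the closed complements of the tubes in the $V$-chambers.

\begin{theorem}\label{matching}
Suppose that $U\cup_SV$ and $U'\cup_{S'}V'$ have a common wall system, whose $U$-chambers are its $U'$-chambers. If every chamber inherits isotopic splittings from $S$ and $S'$, then $S\simeq S'$.
\end{theorem}

\begin{proof}
Move $S'$ by an isotopy which preserves the walls, and is supported near them, so that no spot of $S'$ meets a spot of $S$. In each $U$-chamber, replace the tubes of $S$ by those of $S'$. The $U$-chambers have compact neighborhoods which are disjoint and locally finite, so by Lemma \ref{retubing} a single proper ambient isotopy of $S$ does this. The tubes of the $V$-chambers are the same afterwards as before. Now replace those in the same way. The resulting surface has the same tubes as $S'$ in every chamber, so it equals $S'$.
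\end{proof}

\section{Incompressible Walls}\label{incompressible}

Fix a splitting $M=U\cup_SV$, and let $E=F\times[0,\infty)$ be one of the products $E_j$.

\subsection{The Sign of a Wall}
Since $E$ embeds in $\R^3$, a closed connected surface in its interior separates it. The surface either bounds a compact submanifold or separates $F\times\{0\}$ from infinity. With a transverse orientation it accordingly represents $0$ or $\pm[F]$ in $H_2(E;\mathbb{Z})$. Orient $F\times\{0\}$ toward infinity, and orient each wall from its $U$-side to its $V$-side.

\begin{definition}
A wall in the interior of $E$ is \defn{positive} if it represents $[F]$ and \defn{negative} if it represents $-[F]$.
\end{definition}

Such a wall is not a sphere, because $E$ is irreducible. The $U$-side of a positive wall faces $F\times\{0\}$, and that of a negative wall faces infinity. Hence the region between two disjoint walls of opposite sign is a chamber. This chamber is irreducible: a sphere in it bounds a ball in $E$, and the ball cannot contain either wall.

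\begin{lemma}\label{walls exist}
For each $t\geq0$ there are walls of both signs in $F\times(t,\infty)$.
\end{lemma}

\begin{proof}
Let $Z=C\cup\bigcup_j(F_j\times[0,t])$. Choose a compact neighborhood $B$ of $Z\cap V$ in $V$ whose frontier in $V$ consists of discs. Then choose a compact neighborhood $A$ of $(Z\cup B)\cap U$ in $U$ whose frontier in $U$ consists of discs. The submanifold $A\cup B$ is a neighborhood of $Z$. Its frontier is the union of $\cl((A-B)\cap S)$ and all these discs. So the frontier consists of walls, and $A\cup B$ lies on the $U$-side of each. Those walls which lie in $E$ lie in $F\times(t,\infty)$, and their classes add up to $[F]$. One of them is therefore positive. Exchanging $U$ and $V$ gives a negative wall.
\end{proof}

\subsection{The Proof of Theorem B}
We trap a wall between two others and compress it as far as possible in the region between them.

\begin{theorem}\label{far walls}
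For each $t\geq0$ there are walls of both signs in $F\times(t,\infty)$ which are incompressible in $E$.
\end{theorem}

\begin{proof}
By symmetry it suffices to find a positive one. We may change $S$ by ambient isotopies with compact support in $F\times(t,\infty)$, since undoing them carries the wall we find to a suitable wall for the original splitting.

Three applications of Lemma \ref{walls exist} give numbers $t<a<b$ and walls
\[
\Sin\subset F\times(t,a),\qquad \Sigma\subset F\times(a,b),\qquad \Sout\subset F\times(b,\infty),
\]
where $\Sigma$ is positive and the other two are negative. Let $Q\subset F\times(t,\infty)$ be the compact region between $\Sin$ and $\Sout$. We have $\Sigma\subset F\times[a,b]\subset Q$, and $F\times[a,b]$ is a deformation retract of $E$. Therefore:
\begin{itemize}
\item[$(*)$] Every loop in $\Sigma$ which is null-homotopic in $E$ is null-homotopic in $Q$.
\end{itemize}

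Suppose that $\Sigma$ has a compressing disc $D$ in $Q$. Then $D$ lies in one of the two chambers into which $\Sigma$ cuts $Q$. Call this chamber $X$. We assume it is a $U$-chamber; otherwise exchange $U$ and $V$ in this paragraph. Isotope $D$ so that its boundary misses the $U$-spots. By Theorem \ref{Haken}, the inherited splitting of $X$ has a spine $G'$ disjoint from $D$. Push the feet of $G'$ off the $U$-spots, keeping $G'$ disjoint from $D$. Now retube $X$ along $G'$, with tubes thin enough to miss $D$. By Lemma \ref{retubing}, this changes $S$ by an isotopy of the permitted kind. The surfaces $\Sin$, $\Sigma$ and $\Sout$ are still walls, with the same signs. The disc $D$ is now properly embedded in $U$, and it misses all the spots of $\Sigma$.

Compressing $\Sigma$ along $D$ therefore produces one or two walls in the interior of $Q$, with the two copies of $D$ as new spots. Their classes add up to $[F]$, so one of them is positive. It has smaller genus than $\Sigma$, since $\partial D$ is essential. It also satisfies $(*)$, since any loop in it can be pushed off the new spots and so into $\Sigma$. Replace $\Sigma$ by this wall and repeat.

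The genus cannot decrease forever, so we reach a positive wall $\Sigma$ which satisfies $(*)$ and is incompressible in $Q$. By the loop theorem, $\pi_1(\Sigma)\to\pi_1(Q)$ is injective. By $(*)$, so is $\pi_1(\Sigma)\to\pi_1(E)$.
\end{proof}

By Theorem \ref{product}, these walls are parallel to $F\times\{0\}$.

\section{Uniqueness for Deleted Boundary 3-Manifolds}\label{uniqueness}

\subsection{Standard Position}
The surfaces $F_j\times\{n\}$, for integers $n\geq1$, cut $M$ into the pieces
\[
X_0=C\cup\bigcup_j\big(F_j\times[0,1]\big)\qquad\text{and}\qquad X_{j,n}=F_j\times[n,n+1].
\]

\begin{definition}
A splitting of $M$ is in \defn{standard position} if, for all $j$ and all $n\geq1$:
\begin{enumerate}
\item[(SP1)] $F_j\times\{n\}$ is a wall, positive for odd $n$ and negative for even $n$;
\item[(SP2)] the splitting inherited by $X_{j,n}$ is a stabilization.
\end{enumerate}
\end{definition}

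By (SP1), these surfaces form a wall system in which $X_0$ is a $U$-chamber.

\begin{lemma}\label{standard}
Every Heegaard splitting $U\cup_SV$ of $M$ can be put in standard position by a proper ambient isotopy.
\end{lemma}

\begin{proof}
We treat each product $E=F\times[0,\infty)$ separately. Let $g\geq1$ be the genus of $F$. By Theorem \ref{far walls} there are numbers $0=t_0<t_1<\cdots$ tending to infinity and walls $\Sigma_i\subset F\times(t_{i-1},t_i)$ which are incompressible in $E$, positive for odd $i$, and negative for even $i$. The walls $\Sigma_1,\Sigma_4,\Sigma_7,\dots$ also alternate in sign. By Theorem \ref{product}, each $\Sigma_i$ has genus $g$, and this subsequence cuts $E$ into copies of $F\times I$.

Let $X$ be the chamber between $\Sigma_{3n-2}$ and $\Sigma_{3n+1}$. The Heegaard surface inherited by $X$ contains a copy of $S\cap X$. This in turn contains the four disjoint genus $g$ surfaces $S\cap\Sigma_i$ with $3n-2\leq i\leq3n+1$. So the inherited splitting has genus at least $4g>2g$. Since $\partial_0X=\partial X$, Theorem \ref{ST} shows that it is a stabilization.

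It remains to straighten the walls. Stacking the product structures gives a homeomorphism $\phi$ of $E$ which is the identity on $F\times\{0\}$ and takes $\Sigma_{3n-2}$ to $F\times\{n\}$ for every $n$. We isotope $\phi$ to the identity by the Alexander trick. Let $\tau_s(x,t)=(x,t+s)$. Define $\phi_s$ to be $\tau_s\phi\tau_s^{-1}$ on $F\times[s,\infty)$ and the identity on the rest of $M$. Any compact set is fixed pointwise by $\phi_s$ for all large $s$. So, with $\phi_\infty$ the identity, the maps $\phi_s$ for $s\in[0,\infty]$ form a proper ambient isotopy.
\end{proof}

\subsection{Absorbing Stabilizations}
Suppose that $S$ satisfies (SP1) and that $X$ is one of its chambers. A stabilization of $S$ at an interior point of the surface $S\cap X$ can be made by adding a small unknotted handle to the tubes of $X$. This stabilizes the splitting inherited by $X$ and leaves the other inherited splittings alone.

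Let $k$ be any function from the set of chambers to the non-negative integers. Write $S^k$ for the result of stabilizing in this way $k(X)$ times in each chamber $X$. By Theorem \ref{matching}, the proper ambient isotopy class of $S^k$ does not depend on the points chosen.

\begin{lemma}\label{absorption}
If $S$ is in standard position, then $S$ is end-stabilized and $S^k\simeq S$ for every $k$.
\end{lemma}

\begin{proof}
By (SP2), the splitting inherited by each $X_{j,n}$ can be destabilized once. Retube each $X_{j,n}$ along a spine of the destabilized splitting, treating first the $U$-chambers and then the $V$-chambers. Call the resulting Heegaard surface $S_0$. Let $e$ take the value $0$ on $X_0$ and $1$ on every $X_{j,n}$. Theorem \ref{matching} gives
\[
S\simeq S_0^{\,e}\qquad\text{and}\qquad S^k\simeq S_0^{\,e+k}.
\]
The surface $S_0^{\,e}$ has reducing balls arbitrarily far out in every $E_j$. So it is end-stabilized, and hence so is $S$. We must show that $S_0^{\,e}\simeq S_0^{\,e+k}$.

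Each surface $S_0\cap X_{j,n}$ is connected and meets the next one. Thus $S_0\cap(F_j\times[1,\infty))$ is a connected non-compact surface which is closed in $M$. Choose a properly embedded ray $\rho_j$ in its interior, beginning with a short segment in $F_j\times\{1\}$. The rays are disjoint. Each $\rho_j$ begins in $S_0\cap X_0$ and crosses every $X_{j,n}$. We may therefore make all the stabilizations of $S_0^{\,e}$ and of $S_0^{\,e+k}$ at interior points of the rays.

Identify $\rho_j$ with $[0,\infty)$. Both $e$ and $e+k$ are finite on every chamber and positive on every $X_{j,n}$. So the points used on $\rho_j$ form infinite sequences $p_1<p_2<\cdots$ for $e$ and $q_1<q_2<\cdots$ for $e+k$, both tending to infinity. There is a proper isotopy of $[0,\infty)$, fixed near $0$, which moves $p_i$ to $q_i$ for all $i$. Thicken the ray to a properly embedded $[0,\infty)\times D^2$ which meets $S_0$ in $[0,\infty)\times(\text{a diameter})$. Extend the isotopy over this set so that it changes only the first coordinate and tapers to the identity on the boundary.

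Doing this for each $j$ gives a proper ambient isotopy of $M$ which preserves $S_0$ and carries the first set of stabilization points onto the second. Hence $S_0^{\,e}\simeq S_0^{\,e+k}$.
\end{proof}

\subsection{The Proof of Theorem C}

\begin{thmC}
Heegaard splittings of $M$ with the same partition of $\partial M$ are properly ambient isotopic. Every Heegaard splitting of $M$ is end-stabilized and has infinite genus.
\end{thmC}

\begin{proof}
By Lemmas \ref{standard} and \ref{absorption}, every splitting is end-stabilized. It therefore has infinitely many disjoint reducing balls, and so has infinite genus.

Let $U\cup_SV$ and $U'\cup_{S'}V'$ be splittings with $\partial_-U=\partial_-U'$. By Lemma \ref{standard} we may assume that both are in standard position. They then have the same chambers, of the same kinds. In each chamber $X$ they also determine the same surface $\partial_0X$, namely $\fr X_0\cup\partial_-V$ if $X=X_0$ and $\partial X$ otherwise. By Theorem \ref{RS} there are numbers $k(X)$ and $k'(X)$ such that the splittings of $X$ inherited from $S$ and $S'$ become isotopic after $k(X)$ and $k'(X)$ stabilizations respectively. Lemma \ref{absorption} and Theorem \ref{matching} now give
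\[
S\;\simeq\;S^k\;\simeq\;(S')^{k'}\;\simeq\;S'.\qedhere
\]
\end{proof}

\begin{remark}
The supply of trivial handles comes from the inequality $4g>2g$ in Lemma \ref{standard}. For a deleted sphere this inequality fails, and so does the theorem: $\R^3$ has a splitting of every genus.
\end{remark}

\end{document}
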